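\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\md}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
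\newcommand{\bas}{\widehat\nabla}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Gauge theories beyond Lie groups]{Gauge theories beyond Lie groups:\\ local rigidity and global structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotov and Strobl extended Yang-Mills-Higgs theory from Lie algebras acting by isometries to Lie algebroids with a curved Cartan connection. We determine how much of this extension is new. If the kinetic terms are positive definite, then near every point of the target, singular or not, a field redefinition makes the connection flat and identifies the Lie algebroid with a Lie algebra acting by Euclidean motions. The same rigidity holds for towers of $p$-form gauge fields whose couplings depend arbitrarily on the scalar fields. It fails for indefinite kinetic terms.

Globally, we characterize up to Morita equivalence the proper Lie groupoids with compact orbit space that carry a Cartan connection. Apart from a virtually abelian sector, their gauge fields are constrained gauge fields of a compact group. We also construct a compact Lie groupoid whose Morita class contains no groupoid with a Cartan connection.

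\medskip\noindent\emph{Keywords:} Lie algebroids, Cartan connections, curved Yang-Mills-Higgs theories, higher gauge theories, normal forms, proper Lie groupoids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Yang-Mills-Higgs theory is built from a Lie algebra $\g$ acting by isometries on the target $M$ of the scalar fields. Its formulas involve only the action Lie algebroid $M\times\g$ and the canonical flat connection on it. One may therefore try to replace these by an arbitrary Lie algebroid $A\to M$ with an arbitrary connection $\nabla$. Kotov and Strobl carried this out in \cite{KS15}, building on \cite{MS}, and worked out the resulting geometry in \cite{KS16}. Gauge invariance asks for $\nabla$ to be a Cartan connection in the sense of Blaom \cite{Blaom}, for invariant metrics on $M$ and on $A$, and for an $A$-valued 2-form that compensates the curvature of $\nabla$. A flat $\nabla$ locally gives back a theory based on a Lie algebra. A curved one was expected to give something new, with structure functions that cannot be made constant or with a target that has no isometries.

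The curvature of $\nabla$ is, however, not an invariant of the theory. It changes when one adds to the gauge field a term linear in the covariant derivative of the scalars. Fischer \cite{Fischer} studied these field redefinitions and asked whether they can always make $\nabla$ flat. He settled the two extreme cases, bundles of Lie algebras and tangent bundles. In both, the answer is yes locally and no globally. To our knowledge the general case has remained open. This includes the points where the anchor drops rank, that is, where a broken symmetry is restored.

The same question arises for towers of form fields of degree at most $p$, which are governed by Lie $p$-algebroids \cite{GS}. The case $p=2$ without scalar fields is treated in \cite{Strobl,SW}, and the inclusion of scalars is named in \cite{Strobl} as a problem for the future. Related cohomological results \cite{HK,BBH} concern perturbative deformations of abelian theories.

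We answer the local question for all $p$. In \textbf{Sec.~\ref{sec:physics}} we start from a general ansatz, with field strengths and gauge transformations that are polynomial in the form fields and depend smoothly on the scalars. In \textbf{Sec.~\ref{sec:rigidity}} we prove the main result, Theorem~\ref{thm:main}: if the kinetic terms are positive definite, then near any point of $M$ a field redefinition removes the scalar fields from the gauge transformations of all other fields. What remains is a Lie $p$-algebra acting on the scalars by Euclidean motions. The redefinition is smooth, not merely formal, and no regularity, integrability or compactness is assumed.

In \textbf{Sec.~\ref{sec:algebroids}} we specialize to Lie algebroids. Every positive curved Yang-Mills-Higgs theory is locally equivalent to a flat one, and the germ of $(A,\nabla)$ at a point is classified by the isotropy Lie algebra together with two representations (Theorem~\ref{thm:flat}). Positivity cannot be dropped. In \textbf{App.~A} we give a theory over $\R^4$ with an indefinite fiber metric that cannot be flattened on any open set.

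Any new gauge structure in a positive theory is thus of a global nature. We describe it in \textbf{Sec.~\ref{sec:global}} for proper Lie groupoids, which take the place of compact gauge groups. After division by a bundle of compact groups whose identity components are tori, the fields are those of an ordinary gauge theory, together with a tensorial 1-form and one constraint (Theorem~\ref{thm:global}). We also address a point left open in \cite{KS16}. It is shown there that the Lie algebroid of a proper groupoid always has a connection compatible with some metric on the base, but the connection need not be Cartan. Theorem~\ref{thm:none} gives a compact groupoid for which this cannot be repaired even by a Morita equivalence.

The proof of the main result adapts the method of Euler-like vector fields of Bursztyn, Lima and Meinrenken \cite{BLM} to the algebra generated by the fields and their differentials. Normal geodesics serve as the source of a contraction, as in Molino's homothety lemma \cite{Molino} and in the linearization of Riemannian groupoids \cite{dHF}. The algebraic steps use Cartan's differential algebras with a Lie algebra operation \cite{Cartan} and Sullivan's removal of contractible pairs \cite{Sullivan}.

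\section{Gauge theories of Yang-Mills type}\label{sec:physics}

We first recall the theories of \cite{KS15,KS16}. A connection $\nabla$ on a Lie algebroid $(A,\rho,[\cdot,\cdot])$ induces $A$-connections on $A$ and on $TM$,
\[
\bas_s s'=[s,s']+\nabla_{\rho(s')}s,\qquad \bas_sY=[\rho(s),Y]+\rho(\nabla_Ys).
\]
It is a \emph{Cartan connection} if the splitting $A\to J^1(A)$ which it defines preserves brackets. In this case both $A$-connections are representations.

\begin{deff}
A \emph{curved Yang-Mills-Higgs (CYMH) structure} on $A$ consists of a Cartan connection $\nabla$, non-degenerate metrics $g$ on $TM$ and $\kappa$ on $A$, and a form $b\in\Omega^2(M,A)$ such that, for all $s\in\Gamma(A)$,
\[
\bas_sg=0,\qquad \bas_s\kappa=0,\qquad R_\nabla(\cdot,\cdot)s+\bas_sb=0 .
\]
It is \emph{positive} if $g$ and $\kappa$ are positive definite.
\end{deff}

The fields on a pseudo-Riemannian manifold $\Sigma$ are a map $X\colon\Sigma\to M$ and a form $\cA\in\Omega^1(\Sigma,X^*A)$. In a local frame with structure functions $C$ and connection coefficients $\omega$, put
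\[
\D X=\md X-\rho(\cA),\qquad
F^a=\md\cA^a+\tfrac12C^a_{bc}\cA^b\cA^c+\omega^a_{bi}\D X^i\cA^b+\tfrac12b^a_{ij}\D X^i\D X^j ,
\]
wedge products being understood. By \cite{KS15}, the Lagrangian $\frac12g(\D X,*\D X)+\frac12\kappa(F,*F)$ is invariant under
\begin{equation}\label{eq:delta}
\delta X=\rho(\eps),\qquad \delta\cA^a=\md\eps^a+C^a_{bc}\cA^b\eps^c+\omega^a_{bi}\eps^b\D X^i ,
\end{equation}
and the conditions of the definition are exactly those under which $\D X$ and $F$ transform covariantly with invariant squares.

Let $\lambda\in\Omega^1(M,A)$ be such that $1-\rho\lambda$ is invertible. The substitution $\cA\mapsto\cA+\lambda(\D X)$ turns the theory into that of another CYMH structure on $A$ \cite{Fischer}. Inserting it into \eqref{eq:delta}, one finds the new connection
\begin{equation}\label{eq:lambda}
\nabla^\lambda_{Y-\rho\lambda Y}\,s=\nabla_Ys+[s,\lambda Y]-\lambda(\bas_sY).
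\end{equation}
It follows that the new representations on $A$ and $TM$ are the conjugates of the old ones by $1-\lambda\rho$ and $1-\rho\lambda$, respectively.

\medskip
We now pass to forms of any degree. Our statements about them are local, so let $M$ be an open subset of $\R^n$ with coordinates $x^i$. Introduce finitely many variables $\xi^I$ of degrees $|I|\in\{1,\dots,p\}$, and write $\cA^a$ for those of degree one. The index $\alpha$ runs over both $i$ and $I$, with $\xi^i=x^i$ and $|i|=0$. Let
\[
\cW=\Omega(M)[\xi^I,\md\xi^I],
\]
where square brackets denote free graded commutative algebras. A field configuration on $\Sigma$ is a morphism of differential graded algebras $\cW\to\Omega(\Sigma)$, cf.\ \cite{GS,SSS}.

\begin{deff}\label{def:YM}
A \emph{theory of Yang-Mills type} consists of the following data.
\begin{enumerate}
\item Field strengths $F^\alpha\in\cW^{|\alpha|+1}$ such that $F^\alpha-\md\xi^\alpha$ contains no $\md\xi^\beta$ with $|\beta|=|\alpha|$. In particular, $F^i=\md x^i-\rho^i_a\cA^a$ for some vector fields $\rho_a$.
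\item Parameters $\eps^I$ of degree $|I|-1$ and a derivation $\delta\colon\cW\to\cW[\eps,\md\eps]$ of degree zero. It is linear in $(\eps,\md\eps)$ and commutes with $\md$, and $\delta\xi^I-\md\eps^I$ contains no $\md\eps^J$ with $|J|=|I|$.
\item A non-degenerate symmetric matrix $\kappa_{\alpha\beta}(x)$ pairing indices of equal degree. We write $g_{ij}=\kappa_{ij}$.
\item A potential $V\in C^\infty(M)$ and a topological term $\Theta\in\cW^m$, where $m>p$.
\end{enumerate}
We require that, for every metric of some fixed signature on $\Sigma=\R^m$, the variation of
\[
S=\int_\Sigma\tfrac12\kappa_{\alpha\beta}F^\alpha\wedge*F^\beta+*V+\Theta
\]
vanishes for compactly supported parameters.\footnote{Thus every field has a kinetic term, and the metric of $\Sigma$ enters neither $F$ nor $\delta$. This excludes couplings tied to special dimensions, such as those of Freedman-Townsend type or the two-dimensional gaugings of generalized metrics in \cite{KS16}.} The theory is \emph{positive} if $\kappa$ is positive definite.
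\end{deff}

No algebroid is assumed here. It will come out of gauge invariance. By the triangular form of the field strengths, the $\xi^I$ and $F^\alpha$ freely generate $\cW$ over $C^\infty(M)$. We call
\[
\cH=C^\infty(M)[F^\alpha]\subset\cW
\]
the \emph{covariant subalgebra}. For constant coefficients, the covariance of the field strengths in the next proposition was observed in \cite{Strobl}.

\begin{proposition}\label{prop:bianchi}
In a theory of Yang-Mills type there are derivations $D_a$ of $\cH$ of degree zero, acting on functions as $\rho_a$, such that
\begin{equation}\label{eq:metric}
D_aF^\alpha=\Gamma^\alpha_{a\beta}(x)F^\beta,\qquad
\rho_a(\kappa_{\alpha\beta})+\kappa_{\gamma\beta}\Gamma^\gamma_{a\alpha}+\kappa_{\alpha\gamma}\Gamma^\gamma_{a\beta}=0,
\end{equation}
and
\begin{equation}\label{eq:bianchi}
\md u-\cA^aD_au\in\cH\qquad\text{for all }u\in\cH .
\end{equation}
Moreover $\delta=\md\circ\jmath+\jmath\circ\md$ with $\jmath=\eps^I\iota_I$, where the $\iota_I$ form a basis of the $\cW$-module of derivations vanishing on $\cH$.
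\end{proposition}

\begin{proof}
Use the metrics $\sum_k\pm t_k(\sigma)^2(\md\sigma^k)^2$ on $\R^m$, with arbitrary positive functions $t_k$. For $B\subset\{1,\dots,m\}$ let $F^\alpha_B$ be the coefficient of $\md\sigma^B$ in $F^\alpha$, and put $\chi_B(t)=\prod_{k\notin B}t_k\prod_{k\in B}t_k^{-1}$. Apart from $\Theta$, which does not involve $t$, the integrand of $S$ is
\[
V\chi_\emptyset(t)+\sum_{B\ne\emptyset}\pm\tfrac12\kappa_{\alpha\beta}F^\alpha_BF^\beta_B\,\chi_B(t).
\]
The functions $t_k$ occur undifferentiated, and $\delta S=0$ for all of them. So at each point the variation of the integrand is independent of $t$. The $\chi_B$ are distinct non-trivial characters, whence $\delta(\kappa_{\alpha\beta}F^\alpha_BF^\beta_B)=0$ for every $B$.

Fix $q\le p+1$ and take $B=\{1,\dots,q\}$. For $F^\alpha$ of degree $q$, write $\delta F^\alpha=\eps^a\Gamma^\alpha_{a\beta}F^\beta+r^\alpha$, where $r^\alpha$ contains no field strength of degree $q$. The values of $x,\xi,F,\eps,\md\eps$ at a point of $\Sigma$ are arbitrary. The part of the identity that is linear in the field strengths of degree $q$ therefore gives $r^\alpha_B=0$ for all these values. This forces $r^\alpha=0$. Indeed, a given monomial of degree $q$ is singled out by splitting $\md\sigma^B$ into disjoint blocks, one for each factor, assigning to each variable the sum of its blocks, and setting all other variables except $x$ to zero. For $q=1$ we obtain in particular $\delta x^i=\eps^a\rho^i_a$. The quadratic part of the identity is then the second equation in \eqref{eq:metric}.

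Write $\delta=\md\eps^I\iota_I+\eps^ID_I$ with derivations $\iota_I$ and $D_I$ of $\cW$. The relation $\delta\md=\md\delta$ says that $D_I$ is the graded commutator $[\iota_I,\md]$, which is the asserted formula for $\delta$. We have shown that all $\iota_I$ vanish on $\cH$, that $D_I$ vanishes on $\cH$ for $|I|\geq2$, and that $D_a$ preserves $\cH$. Furthermore, $\iota_I\xi^J=\delta^J_I$ whenever $|J|\le|I|$. Hence the $\iota_I$ are related to the $\cH$-linear derivations $\partial/\partial\xi^I$ by a unipotent matrix, and their common kernel is $\cH$. They all annihilate $\md u-\cA^aD_au$, which proves \eqref{eq:bianchi}.
\end{proof}

By \eqref{eq:bianchi}, the ideal $(F)$ generated by the field strengths is stable under $\md$. The quotient $\cW/(F)=C^\infty(M)[\xi]$ is the Chevalley-Eilenberg algebra of the \emph{Lie $p$-algebroid of the theory} \cite{GS}. The identity $\md^2x^i=0$ in this quotient shows that the $\rho_a$ generate an involutive module. So $M$ decomposes into leaves \cite{Hermann}.

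A \emph{field redefinition} over $U\subset M$ is a new choice of coordinates on $U$ and of generators $\xi'$ with $\cW|_U=\Omega(U)[\xi',\md\xi']$. It is a substitution of the fields, local on $\Sigma$, with an inverse of the same kind. By Proposition~\ref{prop:bianchi}, the subalgebra $\cH$ determines the gauge transformations up to an invertible change of their parameters. This suggests the following notion.

\begin{deff}
A theory is \emph{standard} in the variables $(x,\xi)$ if $\cH$ is generated over the functions by elements $\D x^i=\md x^i-\rho^i_a\cA^a$ and by elements $G^I\in\R[\xi,\md\xi]$ with constant coefficients, where $G^I-\md\xi^I$ contains no $\md\xi^J$ with $|J|=|I|$.
\end{deff}

In a standard theory, $\R[\xi,\md\xi]/(G)$ defines a finite-dimensional Lie $p$-algebra, and the Lie $p$-algebroid is that of its action on $M$ by the $\rho_a$. For the basis $\iota_I=\partial/\partial\xi^I$, the variations $\delta\xi^I$ do not involve the scalar fields. The $F^\alpha$ in the functional are polynomials in $\D x$ and $G$, with coefficients that may still depend on $x$.

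\section{Local rigidity of positive theories}\label{sec:rigidity}

We call a representation \emph{orthogonal} if it preserves a positive definite inner product, and a Lie algebra \emph{compact} if its adjoint representation is orthogonal.

\begin{theorem}\label{thm:main}
Near any point $x_0\in M$, a positive theory of Yang-Mills type becomes standard after a field redefinition.

More precisely, there are a compact Lie algebra $\h$ and orthogonal $\h$-modules $\m$ and $\n$ with the following properties. The new scalar fields are coordinates $(y,\phi)\in\m\oplus\n$ centered at $x_0$. The new 1-form fields are an $\h$-valued form $\ba$, an $\m$-valued form $\be$ and, only if $p\ge2$, further forms $\bc^r$. One has
\[
\D y=\md y+\ba\cdot y+\be,\qquad \D\phi=\md\phi+\ba\cdot\phi ,
\]
and the generators $G^I$ belonging to $\ba$ and $\be$ are the components of the curvature
\[
\bigl(\md\ba+\tfrac12[\ba,\ba],\ \md\be+\ba\cdot\be\bigr)
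\]
of the $(\h\ltimes\m)$-valued form $(\ba,\be)$.
\end{theorem}

The proof rests on four lemmas. The first two remove the dependence on $x$, and the other two organize the constant coefficients that remain. We shrink $M$ around $x_0$ without further notice.

\begin{lemma}\label{lem:euler}
There are coordinates $x=(y^j,\phi^\mu)$ centered at $x_0$, a function $f$, and a derivation $\iota$ of $\cW$ of degree $-1$ such that:
\begin{enumerate}
\item the vectors $\rho_a(x_0)$ span the subspace $\phi=0$;
\item $f=\frac12\sum_\mu(\phi^\mu)^2+O(|x|^3)$ and $\md f\in\cH$;
\item $\iota$ takes values in the ideal generated by the $x^i$;
\item $L=\md\iota+\iota\md$ preserves $\cH$, and $Lx^i=x^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega^b_{ak}$ be the coefficient of $F^k$ in $\iota_a\md\cA^b$. From $D_aF^i=\iota_a\md F^i$ we get $\Gamma^i_{ak}=\partial_k\rho^i_a-\rho^i_b\omega^b_{ak}$. Thus \eqref{eq:metric} contains the generalized Killing equation of \cite{KS16},
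\[
(\mathcal L_{\rho_a}g)(Y,Y)=2\,\omega^b_a(Y)\,g(\rho_b,Y).
\]
As noted there, a geodesic $\gamma$ that is orthogonal to one leaf stays orthogonal to all leaves it meets. Indeed, the functions $g(\dot\gamma,\rho_a)$ solve the linear system $\frac{\md}{\md t}g(\dot\gamma,\rho_a)=\omega^b_a(\dot\gamma)\,g(\dot\gamma,\rho_b)$.

Take Fermi coordinates $(y,\phi)$ along a small embedded piece of the leaf through $x_0$, and put $f=\frac12\sum(\phi^\mu)^2$. The gradient $E=\phi^\mu\partial/\partial\phi^\mu$ of $f$ is tangent to the normal geodesics. Hence $\rho_af=0$, and $\md f=\partial_if\,F^i$ lies in $\cH$. Applying \eqref{eq:bianchi} to the closed element $\md f$ gives $D_a\md f=0$.

Choose linear functions $s^a(y)$ with $s^a(y)\rho_a(x_0)=y^j\partial/\partial y^j$. Define $\iota$ by
\[
\iota F^i=E^i,\qquad\iota\cA^a=s^a,
\]
and let it vanish on functions and on all other generators $\xi^I$, $F^I$. Then (3) holds and $\iota\cH\subset\cH$.

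We claim that $\iota$ commutes with $D_a$ on $\cH$. On $\cH^1$ we have $\iota=\langle\md f,\cdot\rangle$ for the pairing $\langle F^i,F^k\rangle=g^{ik}$, and both the pairing and $\md f$ are $D_a$-invariant. On functions and on the $F^I$, both $\iota D_a$ and $D_a\iota$ vanish. This proves the claim. Now \eqref{eq:bianchi} gives, for $u\in\cH$,
\[
Lu\equiv\cA^aD_a\iota u+s^aD_au-\cA^a\iota D_au\equiv0\pmod{\cH}.
\]

On functions, $L$ is the vector field $E+s^a\rho_a=x^i\partial_i+O(|x|^2)$. Such a vector field is the Euler vector field of smooth coordinates that agree with $x$ to first order \cite{BLM}. Passing to these coordinates preserves (1)--(3) and gives (4).
\end{proof}

From now on $F^j$ and $F^\mu$ denote the field strengths of $y^j$ and $\phi^\mu$. The \emph{linear part} of an element of $\cW$ of positive degree is its class modulo multiples of the $x^i$ and modulo products of two elements of positive degree. Homogeneous elements whose linear parts form a basis are free generators near $x_0$. The same criterion applies to $\cH$ and to the other free algebras below.

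\begin{lemma}\label{lem:linear}
Over a small coordinate ball $U$, put $\cW_0=\ker L$ and $\cH_0=\cH\cap\cW_0$.
\begin{enumerate}
\item $\cW=\Omega(U)\otimes\cW_0$ as differential graded algebras. The projection $\pi\colon\cW\to\cW_0$ that sets $x=\md x=0$ maps $\R[\xi,\md\xi]$ isomorphically onto $\cW_0$.
\item $\pi F^\mu=0$, and $\cH_0=\pi\cH$ is generated by the $\pi F^j$ and $\pi F^I$. These are part of a system of free generators of $\cW_0$.
\item $\cH=C^\infty(U)[\psi^\mu]\otimes\cH_0$, where $\psi^\mu=\md\phi^\mu+x^iw^\mu_i$ with $w_i^\mu\in\cW_0^1$. Moreover, $\sum_\mu\phi^\mu\md\phi^\mu\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the ideal generated by the $x^i$ and $\md x^i$. By Lemma~\ref{lem:euler}, $L\cW\subset\mathcal J$, and $L$ acts on $\Omega(U)$ as the Lie derivative along the Euler vector field. We correct the generators $\xi^I,\md\xi^I$ by elements of $\mathcal J$ so that $L$ annihilates them, by induction on the degree.

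Let $z$ be the column of generators of degree $q$, and let $z_<$ denote the corrected generators of lower degree. Then
\[
Lz=B(x)z+r,\qquad B(0)=0,\qquad r\in\mathcal J\cap\Omega(U)[z_<].
\]
The linear equation $\partial_t\Psi_t(x)=-\Psi_t(x)B(tx)/t$ with $\Psi_0=1$ has smooth coefficients. By uniqueness, $\Psi_t(x)=\Psi(tx)$ for the invertible matrix $\Psi=\Psi_1$. Hence $L\Psi=-\Psi B$ and $L(\Psi z)=\Psi r$. Let $m_t^*$ act on $\Omega(U)[z_<]$ by the dilation $x\mapsto tx$, fixing $z_<$. Since $m_0^*(\Psi r)=0$, the elements
\[
\tilde z=\Psi z-\int_0^1m_t^*(\Psi r)\,\frac{\md t}{t}
\]
are smooth. They are congruent to $z$ modulo $\mathcal J$, and $L\tilde z=0$. In the end $\cW=\Omega(U)[\tilde z]$, with $L$ acting on the first factor only. So $\ker L=\R[\tilde z]$, and this is stable under $\md$ because $[L,\md]=0$. This proves (1).

The maps $m_t^*$ are now defined on all of $\cW$, and for $0<t\le1$ they form the flow of $L$ at time $\log t$. In each degree, $\cW$ is the space of sections of a vector bundle of finite rank, and $\cH$ is that of a subbundle. Since $L$ preserves the subbundle, so does its flow. Consequently, for $u\in\cH$, all Taylor coefficients $u_{(k)}$ of $m_t^*u$ at $t=0$ lie in $\cH$. In particular $\pi u=u_{(0)}\in\cH_0$, and $\sum\phi^\mu\md\phi^\mu=(\md f)_{(2)}\in\cH$.

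The linear part of $u$ is the sum of those of $\pi u$ and $u_{(1)}$, and the latter is a combination of the $\md x^i$. By Lemma~\ref{lem:euler}(1), the only combinations of the $\md x^i$ that are linear parts of elements of $\cH$ are those of the $\md\phi^\mu$. Moreover, $F^\mu$ has linear part $\md\phi^\mu$ and lies in $\mathcal J$. Therefore the linear parts of
\[
\psi^\mu:=F^\mu_{(1)},\qquad\pi F^j,\qquad\pi F^I
\]
form a basis of the span of the linear parts of the $F^\alpha$. These elements thus freely generate $\cH$, which gives (2) and (3).
\end{proof}

By part (1), the differential induced by $\md$ on the linear parts of $\cW_0$ is acyclic. Applying $\pi$ to \eqref{eq:bianchi} gives
\begin{equation}\label{eq:bianchi0}
\md\cH_0\subset\cH_0+\cW_0^1\cdot\cH_0 .
\end{equation}

\begin{lemma}\label{lem:connection}
There is a compact Lie algebra $\h$ acting on $\cH_0$ by derivations $L_v$, orthogonally in each degree, and there are elements $\ba\in\cW_0^1\otimes\h$ and $\bc^r\in\cW_0^1$ such that:
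\begin{enumerate}
\item the components $\ba^k$ and the $\bc^r$ form a basis of a complement of $\cH_0^1$ in $\cW_0^1$, and together with the $\md\bc^r$ they are part of a system of free generators of $\cW_0$ over $\cH_0$;
\item $\md u-\ba^kL_ku\in\cH_0$ for all $u\in\cH_0$;
\item $\bG=\md\ba+\frac12[\ba,\ba]$ lies in $\cH_0\otimes\h$, and $L_v\bG=-[v,\bG]$.
\end{enumerate}
For $p=1$ there are no $\bc^r$.
\end{lemma}

\begin{proof}
Let $\cU=\{u\in\cW_0^1:\md u\in\cH_0^2+\cW_0^1\cdot\cW_0^1\}$. It contains $\cH_0^1$ by \eqref{eq:bianchi0}. For $p=1$ it equals $\cW_0^1$, since then every linear part of degree two comes from $\cH_0$. Let $\bc^r$ be a basis of a complement of $\cU$ in $\cW_0^1$. For the moment, let $\ba^k$ be a basis of any complement of $\cH_0^1$ in $\cU$. Then (1) holds by the definition of $\cU$.

The algebra $\cB=\cH_0[\ba]$ is stable under $\md$. Indeed, for $u$ in $\cH_0$ or in $\cU$ we have $\md u\in\cH_0[\ba,\bc]$. The coefficient of $\md\bc^r$ in $\md^2u=0$ is $\partial(\md u)/\partial\bc^r$, so $\md u$ contains no $\bc^r$.

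Put $\h=(\cU/\cH_0^1)^*$. Each $v\in\h$ defines a derivation $\iota_v$ of $\cB$ of degree $-1$ vanishing on $\cH_0$. These are all such derivations, and their common kernel is $\cH_0$. The derivation $L_v=[\md,\iota_v]$ preserves $\cH_0$ and satisfies (2), by \eqref{eq:bianchi0}. Hence $[L_v,\iota_w]=\iota_{[v,w]}$ for a unique element $[v,w]\in\h$. This bracket is skew, because $\iota_{[v,w]}u=-\iota_w\iota_v\md u$ for $u\in\cU$. Taking the commutator with $\md$ gives $[L_v,L_w]=L_{[v,w]}$, and the Jacobi identity follows. So $\h$ is a Lie algebra acting on $\cB$, and the induced action on $\cU/\cH_0^1$ is the coadjoint one.

We now use the positivity of $\kappa$. Extend $v\in\h$ to a linear form on $\cW_0^1$ and put $v^a=v(\pi\cA^a)$. Applying $\pi$ to \eqref{eq:bianchi} for $u=F^\alpha$ gives
\[
L_v\pi F^\alpha=v^a\,\Gamma^\alpha_{a\beta}(x_0)\,\pi F^\beta .
\]
Moreover $v^a\rho^i_a(x_0)=-v(\pi F^i)=0$. By \eqref{eq:metric}, the matrix $v^a\Gamma_a(x_0)$ is therefore skew with respect to $\kappa(x_0)$. The span of the $\pi F^\alpha$ is thus a quotient of a Euclidean space by a subspace that is invariant under these skew operators. So it is an orthogonal $\h$-module, and the same holds for each degree of $\cH_0$.

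The map sending $u\in\cU$ to the linear part of $\md u$ is equivariant and takes values in $\cH_0^2/(\cH_0^1\cdot\cH_0^1)$. It is injective by acyclicity. Hence $\cU$ is orthogonal too, and so is its quotient $\h^*$. Thus $\h$ is compact, and we may choose the $\ba^k$ to span an invariant complement of $\cH_0^1$. Then $\iota_v\ba=v$ and $L_v\ba=-[v,\ba]$. It follows that $\iota_v\bG=L_v\ba+[v,\ba]=0$ and $L_v\bG=-[v,\bG]$, which is (3).
\end{proof}

Let $\m$ be the $\h$-module dual to $\cH_0^1$. Its dimension is the number of coordinates $y^j$. The tautological element $\theta\in\cH_0^1\otimes\m$ satisfies $L_v\theta=-v\cdot\theta$, so the components of $\D\theta=\md\theta+\ba\cdot\theta$ lie in $\cH_0$. In physical terms, $\theta$ consists of the massive vector fields. We separate them from the other fields by a second contraction.

\begin{lemma}\label{lem:massive}
There is a free subalgebra $\cW_1\subset\cW_0$, stable under $\md$ and containing the $\ba^k$ and $\bc^r$, such that with $\cH_1=\cH_0\cap\cW_1$
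\[
\cW_0=\cW_1[\theta,\md\theta],\qquad\cH_0=\cH_1[\theta,\D\theta].
\]
The algebra $\cH_1$ is generated by part of a system of free generators of $\cW_1$.
\end{lemma}

\begin{proof}
By acyclicity, the components of $\theta$, $\D\theta$ and $\bG$ have independent linear parts. By complete reducibility, we can complete them to free generators of $\cH_0$ by elements spanning an $\h$-invariant subspace. We complete these in turn to free generators of $\cW_0$ that include $\ba^k$, $\bc^r$ and $\md\bc^r$.

Let $\iota'$ be the derivation of degree $-1$ with $\iota'\D\theta=\theta$ that vanishes on all other generators. It preserves $\cH_0$ and commutes there with the $L_v$. By Lemma~\ref{lem:connection}(2), $L'=\md\iota'+\iota'\md$ then preserves $\cH_0$, exactly as in Lemma~\ref{lem:euler}. Furthermore, $L'$ takes values in the differential ideal $\mathcal I$ generated by $\theta$ and $\D\theta$. It fixes $\theta$ and $\D\theta$, and it annihilates $\ba$, $\bG$, $\bc^r$ and $\md\bc^r$.

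Any remaining generator $z$ has degree at least two. Since $\iota'$ vanishes on generators of degree at least three, $L'z=\iota'\md z$ has no linear part. Thus $L'$ is the operator counting the letters $\theta$ and $\D\theta$ in a monomial, plus an operator that increases the length of monomials. In each degree it is therefore invertible on $\mathcal I$, and hence also on $\mathcal I\cap\cH_0$. Replace each remaining generator $z$ by $z-(L'|_{\mathcal I})^{-1}L'z$. This changes neither its linear part nor its membership in $\cH_0$. Now $L'$ is exactly the counting operator, and $\cW_1=\ker L'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the fields $\phi$. Subtracting elements of $\cH$ from the $\psi^\mu$, we may assume that the $w^\mu_i$ of Lemma~\ref{lem:linear} lie in the span of the $\ba^k$ and $\bc^r$. Then
\[
\sum_\mu\phi^\mu x^iw^\mu_i=\sum_\mu\phi^\mu\psi^\mu-\sum_\mu\phi^\mu\md\phi^\mu
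\]
lies in $\cH$ and is a combination of the $\ba^k$ and $\bc^r$, so it vanishes. Comparing coefficients in $x$ gives $\psi=\md\phi+w\phi$, where $w=T_k\ba^k+T'_r\bc^r$ with constant skew matrices $T_k$ and $T'_r$. The ideal $(F)$ is stable under $\md$, so modulo this ideal
\[
0\equiv\md\psi+w\psi=(\md w+w^2)\phi\equiv\bigl(T'_r\,\md\bc^r+w^2-\tfrac12T_k[\ba,\ba]^k\bigr)\phi .
\]
The $\ba^k$, $\bc^r$ and $\md\bc^r$ are among the free generators of $\cW/(F)$. Hence $T'_r=0$, and $T$ is an orthogonal representation of $\h$. We call it $\n$, so that $\psi=\md\phi+\ba\cdot\phi$.

Next we choose fields for $\cW_1$. In $\cW_0$, in each degree $q\ge2$, consider the space of closed linear parts and the space of linear parts of $\cH_0$. Both have dimension equal to the number of $(q-1)$-form fields. Passing to $\cW_1$ and $\cH_1$ lowers both dimensions by $\dim\m$ for $q=2$ and leaves them unchanged for $q>2$. For $q=1$ the corresponding spaces for $\cW_1$ and $\cH_1$ are both zero.

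Two subspaces of equal dimension have a common complement. Lift a basis of such a complement in each degree to elements $\xi'\in\cW_1$, taking $\ba^k$ and $\bc^r$ in degree one. The linear parts of $\cW_1$ form an acyclic complex, so $\cW_1=\R[\xi',\md\xi']$. The linear parts of $\cH_1$ form a graph over the span of the $\md\xi'$. So $\cH_1$ has generators $G'=\md\xi'+\dots$ of the form required of a standard theory. For $\ba$ we may take $\bG$.

Finally, regard $y$ as an $\m$-valued coordinate and put
\[
\be=\theta-\md y-\ba\cdot y .
\]
Then $\cW=\Omega(U)[\xi',\md\xi',\be,\md\be]$, so this is a field redefinition. We have $\theta=\D y$ and $\D\theta=\md\be+\ba\cdot\be+\bG\cdot y$. Therefore $\cH$ is generated by $\D\phi$, $\D y$, the $G'$ and $\md\be+\ba\cdot\be$. This proves the theorem.
\end{proof}

\section{Cartan Lie algebroids with positive metrics}\label{sec:algebroids}

Let $A$ carry a CYMH structure, and let $\cO$ be the leaf through $x\in M$. The isotropy Lie algebra $\g_x=\ker\rho_x$ acts by $\bas$ on $T_x\cO$ and on the normal space $N_x=T_xM/T_x\cO$. The first of these representations depends on $\nabla$, but its isomorphism class is unchanged by \eqref{eq:lambda}. We call two Cartan Lie algebroids \emph{equivalent} if they are related by a Lie algebroid isomorphism and a change of connection \eqref{eq:lambda}.

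\begin{theorem}\label{thm:flat}
Let $(A,\nabla,g,\kappa,b)$ be a positive CYMH structure and let $x\in M$.
\begin{enumerate}
\item There are a neighborhood $U$ of $x$ and $\lambda\in\Omega^1(U,A)$, with $1-\rho\lambda$ invertible, such that $\nabla^\lambda$ is flat.
\item $(A|_U,\nabla^\lambda)$ is isomorphic to the action Lie algebroid, with its canonical flat connection, of $\g_x\ltimes T_x\cO$ acting by Euclidean motions on a neighborhood of $0$ in $T_x\cO\oplus N_x$.
\item The germs of the Cartan Lie algebroids of two positive CYMH structures, at points $x$ and $x'$, are equivalent if and only if their triples $(\g_x,T_x\cO,N_x)$ and $(\g_{x'},T_{x'}\cO',N_{x'})$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
In a local trivialization, the structure defines a positive theory of Yang-Mills type with $p=1$. Apply Theorem~\ref{thm:main}, and put $\g=\h\ltimes\m$ and $\cA'=(\ba,\be)$. The components of $\cA$ and those of $\cA'$ both span complements of $\cH^1$ in $\cW^1$. Hence
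\[
\cA'=\Phi\bigl(\cA+\lambda(\D X)\bigr)
\]
for a vector bundle isomorphism $\Phi\colon A|_U\to U\times\g$ and some $\lambda\in\Omega^1(U,A)$.

The quotient $\cW/(F)$ is the Chevalley-Eilenberg algebra of $A|_U$, and also that of the action Lie algebroid $U\times\g$. So $\Phi$ is an isomorphism of Lie algebroids. The new covariant derivative of the scalars is $(1-\rho\lambda)\D X$. It generates $\cH^1$, so $1-\rho\lambda$ is invertible.

The derivation $\jmath$ of Proposition~\ref{prop:bianchi} sends $\cA'$ to $\eps'=\Phi\eps$ and annihilates $\md\cA'+\frac12[\cA',\cA']$. Thus $\delta\cA'=\md\eps'+[\cA',\eps']$. Comparison with \eqref{eq:delta} shows that the coefficients of $\nabla^\lambda$ vanish in the trivialization $\Phi$. This proves (1).

The triple of the model at the origin is $(\h,\m,\n)$, and the triple is invariant under equivalence. This gives (2) and the necessity in (3). The model is determined by the triple, which gives the sufficiency.
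\end{proof}

\begin{rem}
After the redefinition, the new tensors $g$, $\kappa$ and $b$ are invariant under $\g$ in the usual sense. In particular, the new metric has Killing vector fields spanning the leaves, even if the old one has none. The form $b$ survives as a non-minimal coupling. It cannot be removed in general, as Fischer showed already for $\rho=0$ \cite{Fischer}. His examples on spheres also show that (1) does not hold with $U=M$.
\end{rem}

\section{Cartan connections on proper Lie groupoids}\label{sec:global}

Let $\cG\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$ and Lie algebroid $A=\ker\md s|_M$. A \emph{Cartan connection} on $\cG$ is a distribution $H$ that is complementary to $\ker\md s$ and is a subgroupoid of $T\cG\rightrightarrows TM$. It defines representations of $\cG$ on $TM$ and on $A$. It differentiates to a Cartan connection on $A$, and this correspondence is bijective if $\cG$ is source-simply connected \cite{CSS}. Proper groupoids with a Cartan connection are the class proposed in \cite{KS15} as the general source of CYMH theories; see also \cite{KS18}.

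We need the finite form of \eqref{eq:delta}, cf.\ \cite{FJKS}. For $v\in T_{s(\gamma)}M$, let $H_\gamma(v)\in T_\gamma\cG$ be its lift to $H$. For a pair $(X,\cA)$ on an open subset of $\Sigma$, the form
\[
\widetilde\cA=1_{\D X}+\cA
\]
takes values in arrows of $T\cG$ that lie over the units and go from $\D X$ to $\md X$. A \emph{gauge transformation} is a map $\gamma$ to $\cG$ with $s\circ\gamma=X$. It sends $(X,\cA)$ to the pair $(X',\cA')$ defined by
\begin{equation}\label{eq:finite}
X'=t\circ\gamma,\qquad\widetilde\cA'=\md\gamma\cdot\widetilde\cA\cdot H_\gamma(\D X)^{-1},
\end{equation}
with products taken in $T\cG$. For an action groupoid this reads $\cA'=\mathrm{Ad}_\gamma\cA+\md\gamma\,\gamma^{-1}$. A \emph{field} of $(\cG,H)$ on $\Sigma$ is a collection of local pairs glued by a cocycle of gauge transformations.

\begin{theorem}\label{thm:global}
Let $\cG$ be a proper Lie groupoid with compact connected orbit space.
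\begin{enumerate}
\item $\cG$ is Morita equivalent to a Lie groupoid with a Cartan connection if and only if it contains a normal, locally trivial bundle $\cN$ of compact Lie groups such that $\cG/\cN$ is Morita equivalent to the action groupoid of a compact Lie group $K$ on a closed manifold $Z$.
\item Suppose that $\cG$ itself has a Cartan connection $H$. Then $\cN$ can be chosen so that the identity components of its fibers are tori and $H$ descends to $\cG/\cN$. Moreover, there are a $K$-equivariant vector bundle $\cT\to Z$ and an equivariant bundle map $\varrho\colon\cT\to TZ$ with the following property. For every manifold $\Sigma$, the fields of $\cG/\cN$ correspond to
\begin{itemize}
\item a principal $K$-bundle over $\Sigma$ with a connection,
\item a section $\varphi$ of the associated bundle with fiber $Z$, and
\item a 1-form $\theta$ with values in the pullback of $\cT$ by $\varphi$,
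\end{itemize}
subject to the constraint $\D\varphi=\varrho(\theta)$. The correspondence is an equivalence of the groupoids of fields and gauge transformations, compatible with restriction to open subsets of $\Sigma$.
\end{enumerate}
\end{theorem}

The first step is the frame bundle construction familiar from orbifolds. The role of the hypothesis in the next lemma was pointed out by Trentinaglia \cite{Tr10}.

\begin{lemma}\label{lem:frames}
Let $E$ be a representation of $\cG$ such that every element of an isotropy group $\cG_x$ acting trivially on $E_x$ also acts trivially on the normal space $N_x$. Then the kernel $\cN$ of $E$ is a locally trivial bundle of compact Lie groups. The orthonormal frame bundle $P$ of an invariant metric on $E$ is a Morita equivalence between $\cG/\cN$ and the action of $K=\mathrm O(\mathrm{rk}\,E)$ on the closed manifold $Z=P/\cG$.
\end{lemma}

\begin{proof}
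By the linearization theorem for proper groupoids \cite{CS}, the restriction of $\cG$ to a suitable neighborhood of $x$ is the product of a pair groupoid with the action groupoid of $\cG_x$ on a ball $B\subset N_x$. For small $B$ we have $E|_B\cong B\times E_x$ equivariantly. The kernel $\cN_x$ fixes $B$ pointwise, so $\cN|_B=B\times\cN_x$. Hence $\cN$ is a closed, locally trivial Lie subgroupoid, and $\cG/\cN$ is a proper Lie groupoid.

An invariant metric on $E$ exists by averaging. The groupoid $\cG/\cN$ acts freely and properly on $P$, and this action commutes with the principal action of $K$. Finally, $Z$ is compact because $Z/K$ is the orbit space of $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(1) For a groupoid with a Cartan connection, $E=TM\oplus A$ satisfies the hypothesis of Lemma~\ref{lem:frames}, since $N_x$ is a quotient of $T_xM$. The existence of such a representation is Morita invariant. This proves necessity.

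Conversely, take local sections of the Morita equivalence over a finite open cover of $Z$, and let $Z'$ be the disjoint union of its members. They define a map $Z'\to M$ that is transverse to the orbits and meets all of them. The pullback $\cG'$ of $\cG$ along this map is proper and Morita equivalent to $\cG$. The pullback $\cG''$ of $\cG/\cN$ is the pullback of $K\ltimes Z$ to $Z'$, so it has the Cartan connection $H''$ along which the element of $K$ is constant.

By a theorem of Fernandes and M\u arcu\c t \cite{FM}, a surjective submersion of Lie groupoids $\Phi\colon\cG'\to\cG''$ covering the identity, with $\cG'$ proper, admits a distribution $H'$ that is complementary to $\ker\md\Phi$ and is a subgroupoid of $T\cG'$. Then $H'\cap\md\Phi^{-1}(H'')$ is a Cartan connection on $\cG'$.

(2) Apply the lemma to $E=TM\oplus A$, and let $q\colon P\to Z$ be the quotient map. The group $\cN_x$ acts trivially on $\g_x\subset A_x$, so its identity component is a torus.

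The groupoid $T\cG$ acts on $TP$. Through $H$, the groupoid $\cG$ thus acts on the affine bundle over $M$ whose sections are the principal connections on $P$. Averaging gives an invariant connection, whose horizontal lift satisfies
\begin{equation}\label{eq:hor}
H_\gamma(v)\cdot\mathrm{hor}_e(v)=\mathrm{hor}_{\gamma e}(\gamma v),\qquad e\in P .
\end{equation}
For $\gamma\in\cN$, this says that $H_\gamma(v)$ fixes a vector of $TP$. Since $T(\cG/\cN)$ acts freely, $H_\gamma(v)$ projects to a unit. Hence $H$ descends to $\cG/\cN$, and we may assume from now on that $\cN$ is trivial.

Let $\cT$ be the quotient by $\cG$ of the pullback of $TM$ to $P$. By \eqref{eq:hor}, the formula $\varrho[e,v]=\md q(\mathrm{hor}_ev)$ defines an equivariant map $\cT\to TZ$. We let $K$ act from the left, and denote the generating vector fields of $k\in\mathrm{Lie}(K)$ by $k_P$ and $k_Z$.

Given a local pair $(X,\cA)$, choose a local lift $e$ of $X$ to $P$. The form $\D e=\widetilde\cA^{-1}\cdot\md e$ takes values in $T_eP$ and projects to $\D X$. So
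\[
\D e=\mathrm{hor}_e(\D X)+\ba_P
\]
for a unique $\mathrm{Lie}(K)$-valued 1-form $\ba$. Put $\varphi=q\circ e$ and $\theta=[e,\D X]$. Applying $\md q$ gives the constraint $\md\varphi-\ba_Z=\varrho(\theta)$.

Under a gauge transformation $\gamma$, with $e'=\gamma e$, Eq.~\eqref{eq:finite} gives $\D e'=H_\gamma(\D X)\cdot\D e$. By \eqref{eq:hor}, the triple $(\varphi,\ba,\theta)$ is unchanged. Replacing $e$ by $ke$, for a $K$-valued function $k$, changes the triple by the ordinary gauge transformation $k$.

Conversely, let $(\varphi,\ba,\theta)$ satisfy the constraint. Choose a local lift $e$ of $\varphi$ to $P$, let $X$ be its projection to $M$, and write $\theta=[e,v]$. Then $\mathrm{hor}_e(v)+\ba_P$ and $\md e$ have the same image in $TZ$. Since $TP\to TZ$ is a principal $T\cG$-bundle, a unique $\widetilde\cA$ carries the first to the second, and it defines a pair $(X,\cA)$.

For fixed $e$, the two constructions are inverse to each other. Two lifts of $X$ differ by a unique $K$-valued function, and two lifts of $\varphi$ differ by a unique $\cG$-valued one. So the correspondence matches gauge transformations bijectively, and it extends to fields glued by cocycles.
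\end{proof}

\begin{rem}
If some isotropy group of $\cG$ is trivial, then so is $\cN$. If $\varrho$ is an isomorphism, the constraint eliminates $\theta$, and the fields are exactly those of an ordinary gauge theory. In general, the kernel of $\varrho$ contributes massive vector fields. The image of $\varrho$ is transverse to the $K$-orbits, so modulo this image the constraint expresses some components of the connection through the scalar fields.
\end{rem}

It remains to ask whether the condition in Theorem~\ref{thm:global}(1) can fail. The existence of Cartan connections is raised as a general problem in \cite{Tr14}. The familiar groupoid without one is the pair groupoid of $S^2$ \cite{AAC}, but it is Morita equivalent to a point. L\"uck and Oliver \cite{LO} used monodromy of isotropy groups to obtain a proper groupoid without a faithful representation. Theirs is an action groupoid, however, and so has a Cartan connection. Our example combines their idea with a coincidence between two slice representations.

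\begin{theorem}\label{thm:none}
There is a compact Lie groupoid $\cG$ over a closed connected 12-manifold, with source fibers $S^3\times S^3$ and trivial generic isotropy, such that no Lie groupoid $\cG'$ Morita equivalent to $\cG$ has a Cartan connection. If the orbits of $\cG'$ are connected, its Lie algebroid has no Cartan connection either.
\end{theorem}

\begin{proof}
Let $G=\Sp(1)\times\Sp(1)$ act on the unit sphere $S^{12}\subset\HH^3\oplus\R$ by
\[
(g_1,g_2)\cdot(u,v,w;\tau)=(g_1u,\ g_2v,\ g_1wg_2^{-1};\ \tau).
\]
The isotropy is trivial where two of $u,v,w$ are non-zero. The point $x_1=(0,1,0;0)$ has isotropy group $G_1=\Sp(1)\times1$ and normal space $\{(u,0,w;\tau)\}$. The point $x_2=(0,0,1;0)$ has the diagonal subgroup $\Delta$ as isotropy group and normal space $\{(u,v,0;\tau)\}$. In both cases the slice representation is $\HH^2\oplus\R$, with $\Sp(1)$ acting on $\HH^2$ by left multiplication.

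The subgroup $G_2=1\times\Sp(1)$ is a complement of both $G_1$ and $\Delta$. So a small invariant tube around either orbit is $G_2\times B$, where $B\subset\HH^2\oplus\R$ is a ball of radius $2r_0$. Over either tube, the action groupoid is isomorphic to
\[
\mathrm{Pair}(G_2)\times\bigl(\Sp(1)\ltimes B\bigr).
\]
Indeed, the arrows from $(k,z)$ to $(k',z')$ are the elements $k'hk^{-1}$ with $h$ in the isotropy group and $z'=hz$. Remove the two closed tubes of radius $r_0$, and identify the two remaining shells by the reflection $r\mapsto3r_0-r$ of the radius. The shells are invariant, and the reflection is an isomorphism of the groupoids over them. We obtain a Lie groupoid $\cG$ over a closed manifold $M$, whose source map is a fiber bundle with fiber $G$.

Let $o=(0,0,0;1)$, a fixed point with normal space $\HH^3$. The meridians from $o$ towards $x_1$ and $x_2$ enter the tubes along the $\tau$-axis of $B$. In $M$ they therefore join to a loop $\ell$ based at $o$. Over the connected set $\ell\setminus\{o\}$, the isotropy Lie algebras form a smooth bundle with fiber $\mathfrak{sp}(1)$. Near one end it is $\mathrm{Lie}(G_1)$, and near the other it is $\mathrm{Lie}(\Delta)$.

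The \emph{index} of a representation of $\mathfrak{sp}(1)$ is the ratio of its trace form to the Killing form. It lies in $\frac14\mathbb Z_{\ge0}$, so it is constant in connected continuous families. It vanishes only for trivial representations.

Now let $\cG'\rightrightarrows M'$ be Morita equivalent to $\cG$. Suppose that $\cG'$ has a Cartan connection, or that its orbits are connected and its Lie algebroid has one. In either case $TM'$ is a representation of the Lie algebroid. At points with isotropy algebra $\mathfrak{sp}(1)$, its index depends only on the orbit: by equivariance in the first case, and by continuity in the second.

The Morita equivalence is locally given by morphisms $\cG|_U\to\cG'$ that are isomorphisms on isotropy groups and on normal spaces. Pulling back $TM'$ along them, we get a well-defined index at each point of $\ell\setminus\{o\}$. It is locally constant, hence constant. At $o$ we get a representation of $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$, with indices $j_1$ and $j_2$ on the two summands. The summands are orthogonal for its trace form, so the diagonal has index $j_1+j_2$.

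Approaching $o$ from the two ends of $\ell$ gives $j_1=j_1+j_2$. Hence the second summand acts trivially. But this representation has the normal space $\HH^3$ as a quotient, on which the second summand acts non-trivially. This is a contradiction.
\end{proof}

\begin{rem}
By the main theorem of \cite{KS16}, the Lie algebroid of this groupoid is a Killing Lie algebroid, so it gauges a sigma model. Theorem~\ref{thm:none} says that it has no CYMH structure of any signature, and that passing to a Morita equivalent groupoid does not help. It also shows that $\cG$ is not Morita equivalent to the action groupoid of any Lie group, although each orbit has an invariant neighborhood over which $\cG$ is the action groupoid of $\Sp(1)\times\Sp(1)$.
\end{rem}

\section*{Appendix A: An indefinite theory that cannot be flattened}

Let $Y=\R^5$ with basis $e_i$ and dual basis $e^i$, and consider the 2-forms
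\[
\omega_1=e^1\wedge(e^4+e^5)+e^2\wedge e^3,\qquad\omega_2=e^1\wedge e^3+e^2\wedge e^5 .
\]
They satisfy $\omega_1^2+\omega_2^2=2\,e^1\wedge e^2\wedge e^3\wedge e^4$. Let $Q=\R^2$ with orthonormal basis $q_1,q_2$, and put $\mathbb V=Y\oplus Q\oplus Y^*$. The metric of $Q$ and the pairing of $Y$ with $Y^*$ define a metric $\kappa$ of signature $(7,5)$ on $\mathbb V$. Define a skew bracket $\mu$ on $\mathbb V$ whose only non-zero components are
\[
\mu(u,u')=\sum_k\omega_k(u,u')\,q_k,\qquad\mu(q_k,u)=\omega_k(u,\cdot),\qquad u,u'\in Y .
\]
The form $\kappa(\mu(\cdot,\cdot),\cdot)$ is totally skew. The Jacobiator of $\mu$ vanishes when one of its arguments lies in $Q\oplus Y^*$, and on $Y$ it is
\begin{equation}\label{eq:jac}
\mu(\mu(u,u'),u'')+\text{cycl.}=(e^1\wedge e^2\wedge e^3\wedge e^4)(u,u',u'',\cdot).
\end{equation}

Put $\h=\R e_5\oplus Q\oplus Y^*$ and $M=\langle e_1,\dots,e_4\rangle$, so that $\mathbb V=M\oplus\h$. The bracket $\mu$ takes values in $\h$, and the Jacobi identity holds whenever one argument lies in $\h$. In particular, $\h$ is a Lie algebra acting on $\mathbb V$ by derivations of $\mu$.

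Let $A=M\times\mathbb V$ be the product of the Lie algebroid $TM$ with $\h$. On constant sections, put $\nabla_us=-\mu(u,s_\h)$. Let $b=\mu|_{M\times M}$, and let $g$ be the Euclidean metric of $M$.

\begin{proposition}
$(A,\nabla,g,\kappa,b)$ is a CYMH structure. There is no non-empty open subset of $M$ on which some connection $\nabla^\lambda$ is flat.
\end{proposition}

\begin{proof}
Put $\Xi=\cA-\md X=\cA_\h-\D X$. The formulas of Sec.~\ref{sec:physics} become
\[
F=\md\Xi+\tfrac12\mu(\Xi,\Xi),\qquad\delta\Xi=\md\eps_\h+\mu(\Xi,\eps_\h).
\]
Hence $\delta\D X=0$. The Jacobi identity with one argument in $\h$ gives $\delta F=\mu(F,\eps_\h)$. So both field strengths are covariant with invariant squares, and the data form a CYMH structure.

At every point, the isotropy algebra is $\h$, and it acts on $A_x=\mathbb V$ by $\bas_s=\mu(s,\cdot)$. Suppose that $\nabla^\lambda$ is flat near $x$. A flat Cartan Lie algebroid is locally an action Lie algebroid with its canonical connection \cite{Blaom,KS16}. So $A_x$ carries a Lie bracket that extends the new action of $\h$. We transport it by the inverse of $1-\lambda\rho$, which intertwines the two actions and is the identity on $\h$. This gives a Lie bracket $\mu'$ on $\mathbb V$ that agrees with $\mu$ on $\h\times\mathbb V$.

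The difference $\beta=\mu'-\mu$ is $\h$-invariant and vanishes on $\h\times\mathbb V$. Since $\mu$ takes values in $\h$, it follows that $\mu(\h,\beta(\cdot,\cdot))=0$. Now suppose that $u+q+\eta\in Y\oplus Q\oplus Y^*$ commutes with $\h$. Bracketing with $q_1$ and $q_2$ gives
\[
u\in\ker\omega_1\cap\ker\omega_2=\R(e_4-e_5)\cap\R e_4=0 .
\]
Bracketing with $e_5$ then gives $q=0$, because $\mu(q_k,e_5)=-e^k$. So $\beta$ takes values in $Y^*$, which lies in $\h$ and is central for $\mu$. Therefore $\mu'(\mu'(v,v'),v'')=\mu(\mu(v,v'),v'')$ for all $v,v',v''\in\mathbb V$. By \eqref{eq:jac}, the Jacobiator of $\mu'$ on $e_1,e_2,e_3$ is $e^4\ne0$, a contradiction.
\end{proof}

\end{document}
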